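# Stable D-Branes on K3-Fibrations at the Gepner Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all stable B-type branes with fibre charge at the Gepner points of the K3-fibrations $\mathbb P(1,1,2,2,6)[12]$ and $\mathbb P(1,1,2,2,2)[8]$, for any nondegenerate Landau–Ginzburg potential. They are exactly the complexes on a single fibre, smooth or singular, that are stable at an explicit value of the fibre's Kähler parameter. Their Donaldson–Thomas indices equal those at large radius. A stable brane on a smooth fibre gains one unobstructed modulus from the base if its Mukai vector stays algebraic on nearby fibres, and none otherwise. This proves and extends the picture that Kaste, Lerche, Lütken and Walcher drew from rational boundary states.

## 1. Introduction

A D-brane on a Calabi–Yau threefold has two descriptions. At large radius it is a sheaf, and supersymmetry requires it to be stable. At the Gepner point it is a boundary condition in a Landau–Ginzburg orbifold, and some of these boundary conditions can be solved exactly [2]. The comparison of the two began in [3]. Charges are easily carried from one regime to the other. Spectra and moduli spaces are not, because branes can decay on the way.

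Kaste, Lerche, Lütken and Walcher [1] made this comparison for the two K3-fibrations above. They listed fifteen orbits of rational boundary states with the charges of branes on the fibre, and counted their marginal operators. The counts agree with Mukai's formula if each irreducible component gains one modulus from the base $\mathbb P^1$. They suggested that fibre branes are protected all the way from large radius to the Gepner point. Their evidence concerns finitely many charges, the Fermat polynomial, and first-order deformations. The reducible states were resolved in [4].

The question can now be posed exactly. As usual we take the BPS branes to be the stable objects of a Bridgeland stability condition [5]. Toda characterized the condition at the Gepner point and constructed it for the two kinds of smooth K3 surface that occur here [6]. After the quintic was treated in [7], Aravena, Liu and Tevelev constructed it for every smooth projective hypersurface [8]. At large radius, sheaves on K3 fibres have been counted in [9,10], and stability conditions for them were studied in [11]. To our knowledge the two regimes have not been connected.

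Our purpose is to connect them. Let $X$ be either threefold, of degree $d=12$ or $8$, defined by any polynomial with an isolated critical point. Put

$$t_G=\tfrac12+i\alpha_G,\qquad \alpha_G=\tfrac12\cot(2\pi/d).$$

Fibre charges $(r,c,s)$, the fibre degree $h$ and stability at a Kähler parameter $t$ are defined in Sect. 3.

**Theorem.**

**(a)** *A brane with fibre charge is stable at the Gepner point if and only if it is $i_*G$, where $i:Y\to X$ is a fibre and $G\in D^b(Y)$ is stable at $t_G$. The fibre may be singular, and the pair $(Y,G)$ is unique. The semistable branes with fibre charge are the iterated extensions of such branes of equal phase.*

**(b)** *The ray $t=\frac12+i\alpha$, $\alpha\ge\alpha_G$, consists of stability conditions on the category of complexes supported on fibres. The generalized Donaldson–Thomas invariant of every fibre charge is constant along it. For $r>0$ and $c>hr/2$, the invariant at the Gepner point equals the Joyce–Song invariant of Gieseker semistable sheaves.*

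**(c)** *In (a), let $Y$ be smooth and let $v$ be the Mukai vector of $G$. If $v$ stays algebraic on nearby fibres, the moduli space is smooth of dimension $v^2+3$ at $i_*G$ and submersive over $\mathbb P^1$. Otherwise its dimension at $i_*G$ is $v^2+2$.*

**(d)** *Every boundary state in the tables of [1] is a direct sum of stable branes of the first kind in (c).*

Sect. 2 sets up the stability condition and Sect. 3 the geometry. In Sect. 4 we match the two and prove (a). The main step is a bound on the change of phase under a shift of the $B$-field on the base. Part (b) is proved in Sect. 5, and (c) and (d) in Sect. 6. Sect. 7 discusses the results.

## 2. Gepner models and stability conditions

Let $W$ be a quasi-homogeneous polynomial of degree $d$ with an isolated critical point, in variables of weights at most $d/2$. Let $R$ be the polynomial ring modulo $W$, and let $k$ be its residue field. The B-branes form the category $\mathcal D(W)$ of graded matrix factorizations. Equivalently, this is the bounded derived category of graded $R$-modules modulo perfect complexes [12]. We write $M(n)$ for the shift of grading and put $\theta=2/d$.

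For a stability condition $\sigma=(Z,\mathcal P)$, the category $\mathcal P(\phi)$ consists of the semistable objects of phase $\phi$. For an interval $I$, the category $\mathcal P(I)$ consists of the objects whose Harder–Narasimhan (HN) phases lie in $I$. It is closed under extensions and direct summands. The extreme HN phases are written $\phi^\pm$. The support property is always assumed.

Following [6], $\sigma$ is *of Gepner type* if

$$\mathcal P(\phi)(1)=\mathcal P(\phi+\theta),\qquad Z(M)=\text{const}\cdot\sum_n\chi(M_n)\,q^n\Big|_{q=e^{-2\pi i/d}},\tag{1}$$

where the Hilbert series is read as a rational function. We use two published results.

*Existence* [8]. If all weights are one, there is a stability condition of Gepner type. It has a mass–Hom bound: for each $A$, the total dimension of $\mathrm{Ext}^*(A,M)$ is at most a constant times the mass of $M$. Such a bound implies the support property on the full numerical lattice. It also implies that semistable objects of fixed class and phase form an open substack of finite type with a proper good moduli space [13, Thm. 2.35].

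*Polishchuk's criterion* [14, §§2.1–2.2; see also 15]. Let $\Phi$ be a push-forward or a pull-back along one of the finite maps below, and let $\sigma$ be a stability condition on its target. Suppose that $\Phi$ composed with its left adjoint preserves every $\mathcal P(\ge\phi)$, or that $\Phi$ composed with its right adjoint preserves every $\mathcal P(\le\phi)$. Then $Z\circ\Phi$ and the categories $\Phi^{-1}\mathcal P(\phi)$ form a stability condition.

The following descent is modelled on the treatment of finite covers in [15].

**Lemma 1.** *Let $W$ arise from $W'$ by substituting powers of the variables, and let $\pi^*:\mathcal D(W')\to\mathcal D(W)$ be the pull-back. A Gepner type condition on $\mathcal D(W)$ induces one on $\mathcal D(W')$, and $\pi^*$ takes stable objects to stable objects. A mass–Hom bound is inherited.*

*Proof.* It suffices to treat one substitution $u^l$, with $u$ of weight $w$. Let $g$ multiply $u$ by a primitive $l$-th root of unity $\zeta$.

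We first show that $g$ preserves $\sigma$. For $M\in\mathcal P(\phi)$, the cone $C$ of $u:M(-w)\to M$ lies in $\mathcal P[\phi,\phi+1-w\theta]$. It is the restriction of $M$ to $u=0$, so $g^*C\cong C$. The triangle $g^*M(-w)\to g^*M\to C$ then gives $\phi^+(g^*M)\le\phi+1-w\theta$. The same bound for $g^{-1}$ gives $\phi^-(g^*M)\ge\phi-1+w\theta$. Thus $\sigma$ and $g^*\sigma$ have the same central charge and distance less than one. They coincide by [5, Lemma 6.4].

Next filter $\mathbb C[u,u']/(u'^l-u^l)$ by the ideals generated by $\prod_{j<m}(u'-\zeta^ju)$. This filters $\pi^*\pi_*M$ with factors $(g^m)^*M(-mw)$, $0\le m<l$. The factor $m=0$ is the quotient given by the counit. Hence

$$\mathrm{fibre}\,(\pi^*\pi_*M\to M)\in\mathcal P(<\phi).\tag{2}$$

Every object $N$ is a summand of $\pi_*\pi^*N$. This gives the finiteness hypothesis of [14, Thm. 2.1.2], and it transfers the mass–Hom bound. By (2) Polishchuk's criterion applies, and the induced condition satisfies (1).

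Finally let $N$ be stable of phase $\phi$, and let $B$ be a stable quotient of $\pi^*N$ in $\mathcal P(\phi)$. Let $B'$ be the HN factor of $\pi_*B$ of phase $\phi$, which is its first factor. By (2), $\pi^*B'\to B$ is injective in $\mathcal P(\phi)$. The adjoint map $N\to B'$ is nonzero, hence injective. So $\pi^*N\to B$ is injective, and $\pi^*N\cong B$. ∎

Our models have variables $x_1,x_2$ of weight one and $z_1,z_2,z_3$ of weights $(w_j)=(2,2,6)$ or $(2,2,2)$. Choose the coordinate $z_j$ to be a general form of degree $w_j$. These linear systems have no base points on $\mathrm{Spec}\,R\setminus0$. By Bertini's theorem, $W$ therefore keeps an isolated critical point when any subset of the $z_j$ is set to zero.

It follows that the substitution $z_j=u_j^{w_j}$ defines a smooth hypersurface in $\mathbb P^4$. Lemma 1 and [8] now give a Gepner type condition $\sigma$ on $\mathcal D(W)$ with a mass–Hom bound. This is the stability condition of the Theorem. The proof of (a) uses only (1).

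**Lemma 2.** *For any Gepner type condition, $k$ is a direct sum of stable objects of one phase.*

*Proof.* Let $A$ be a stable subobject of the first HN factor of $k$, of phase $\phi$. The cone $B$ of $A\to k$ lies in $\mathcal P(\le\phi)$. A variable of weight $w<d/2$ acts as zero on $k$, so its action $A(-w)\to A$ factors through $B[-1]$. It vanishes because $\phi-w\theta>\phi-1$.

Hence $A$ is a summand of its Koszul complex on these variables. That complex is $\kappa_*\kappa^*A$, where $\kappa$ is the inclusion of the subspace on which they vanish. On this subspace $W$ is a nondegenerate quadratic form, in possibly zero variables. Its graded factorizations are sums of twists and shifts of one simple Clifford module $S$.

Now $k$ is a sum of copies of $\kappa_*S$ and $\kappa_*S(d/2)[-1]$. These are indecomposable, because $\mathrm{End}(k)$ is the even Clifford algebra. So $A$ is a twist and shift of $\kappa_*S$, and $\kappa_*S$ is stable. The functor $(d/2)[-1]$ preserves phases, which finishes the proof. ∎

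## 3. Bundle data and brane charges

The threefold $X$ is the blow-up of the weighted hypersurface along its singular curve $x_1=x_2=0$ [16]. Let $L$ be the pull-back of $\mathcal O_{\mathbb P^1}(1)$, with sections $\xi_1,\xi_2$. Let $\eta$ be the equation of the exceptional divisor $E$, and put $H=2L+E$.

The fibre $Y$ over $(\lambda_1:\lambda_2)$ has equation $W(y^{1/2}\lambda_1,y^{1/2}\lambda_2,z)=0$, with all weights halved. It is a double plane with $h=H^2\cdot Y=2$, or a quartic with $h=4$. It contains the smooth ample curve $y=0$, so it is integral with isolated singularities. We write $R_Y$ for its graded ring.

Put $\mathcal L_{2m}=\mathcal O(mH)$ and $\mathcal L_{2m+1}=\mathcal O(mH+L)$, and define

$$\Psi(F)=\bigoplus_{n\ge0}R\Gamma(X,F\otimes\mathcal L_n).\tag{3}$$

Here $x_j$ acts by $\xi_j$ on even degrees and by $\eta\xi_j$ on odd degrees. The functor $\Psi:D^b(X)\to\mathcal D(W)$ is an equivalence. It is the tilting equivalence for the blow-up [17], followed by Orlov's equivalence [12]. We use it to regard $\sigma$ as a stability condition on $D^b(X)$.

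Orlov's theorem also applies to each fibre, singular or not, with $\Psi_Y(G)=\bigoplus_{m\ge0}R\Gamma(G(mH))$. From (3),

$$\Psi(i_*G)=\iota\,\Psi_Y(G),\qquad \iota N=N\otimes_{\mathbb C[y]}\mathbb C[x],\qquad \iota(N(1))=(\iota N)(2),\tag{4}$$

where $y=x^2$ and $x_j$ acts as $\lambda_jx$.

A *fibre charge* is a numerical class fixed by $\otimes L$. In the notation of [1] this means $n_6=n_4^1=n_2^2=0$. It is determined by the integers $(r,c,s)$ in

$$\chi(F(mH))=\tfrac h2\,r\,m^2+c\,m+r+s .$$

For a complex on a smooth fibre, $v=(r,c_1,s)$ is the Mukai vector and $c=c_1\cdot H$. The central charge of the fibre at Kähler parameter $t$ is

$$Z_t=-s+ct-\tfrac h2\,r\,t^2.\tag{5}$$

We compare this with (1). By (4), the Hilbert series of $\Psi(i_*G)$ is $(1+q)\sum_m\chi(G(mH))q^{2m}$. At $q=e^{-2\pi i/d}$ we have $t_G=1/(1-q^{-2})$, and the sum equals

$$(1-q)^{-1}\big[\,r+s-c\,t_G+\tfrac h2r(2t_G^2-t_G)\,\big].$$

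In both models $t_G^2-t_G+2/h=0$, so the bracket is $-Z_{t_G}$. We may therefore normalize $\sigma$ so that $Z=Z_{t_G}$ on fibre charges.

Let $\mathcal V\subset D^b(X)$ be the category of *vertical* complexes, those supported on finitely many fibres. A vertical sheaf has slope $\mu=c/hr$, or $+\infty$ if $r=0$. For real $\beta$, let $\mathcal T_\beta$ consist of the vertical sheaves with all HN slopes $>\beta$, and $\mathcal F_\beta$ of those with all HN slopes $\le\beta$. Put $\mathcal A_\beta=\langle\mathcal F_\beta[1],\mathcal T_\beta\rangle$. The same definitions apply on a single fibre.

A complex is *stable at* $t=\beta+i\alpha$ if a shift of it lies in $\mathcal A_\beta$ and is stable there for $Z_t$. On a smooth K3 surface this is the notion of [18].

## 4. Matching of geometric and Gepner data

The key estimate is the following. Its lower bound is what Li calls the Bayer property [15].

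**Lemma 3.** *If $F\in\mathcal P(\phi)$, then $F\otimes L\in\mathcal P[\phi,\phi+1-\theta]$ and $F\otimes L^{-1}\in\mathcal P[\phi-1+\theta,\phi]$.*

*Proof.* Compute $M=\Psi(F)$ and $N=\Psi(F\otimes L)$ with an injective resolution of $F$. Let $U\to M$ be a resolution by free modules generated in degrees $\ge0$. Write $xU=x_1U+x_2U$.

The ring $R/(x_1,x_2)$ lives in even degrees. Hence $I_+=xU+U^{\rm odd}$ and $I_-=xU+U^{\rm even}$ are subcomplexes of $R$-modules. (They are the values of the two reflection functors of the affine $A_1$ quiver.) Since $x_1,x_2$ is a regular sequence, there are exact sequences

$$0\to xU\to I_+\oplus I_-\to U\to0,\qquad 0\to U(-2)\to U(-1)^2\to xU\to0.\tag{6}$$

Thus $I_+(1)$ is a summand of an iterated extension of $M(1)$, $M^2$ and $M(-1)[1]$. These have phases $\phi+\theta$, $\phi$ and $\phi+1-\theta$.

It remains to identify $I_+(1)$ with $N$. In odd degrees use the map $U_{2m+1}\to M_{2m+1}=N_{2m}$. In even degrees define

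$$(xU)_{2m+2}\to N_{2m+1}=\Gamma(F(mH+2L)),\qquad x_1p_1+x_2p_2\mapsto\xi_1p_1+\xi_2p_2 .$$

This is well defined by the second sequence in (6). The rule for the action of $x_j$ after (3) shows that the combined map is $R$-linear. The Euler sequence $0\to\mathcal O\to L^{\oplus2}\to L^{\otimes2}\to0$ gives an exact sequence

$$0\to M_{2m}\to M_{2m+1}^2\to N_{2m+1}\to0 .$$

Comparing it with (6) shows that the map is a quasi-isomorphism.

The bound for $L^{-1}$ follows from the bound for $L$ by adjunction. ∎

**Proposition 4.** *For every divisor $i:D\to X$ in $|nL|$, the categories $\mathcal P_D(\phi)=i_*^{-1}\mathcal P(\phi)$ define a stability condition on $D^b(D)$. For a fibre $Y$, the functor $i_*$ is fully faithful on $\mathcal P_Y(\phi)$, and $G$ is stable if and only if $i_*G$ is. Every semistable object with fibre charge is an iterated extension of such stable objects of the same phase.*

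*Proof.* Let $F\in\mathcal P(\phi)$ and let $Y$ be a fibre. In the triangle

$$F\to i_*i^*F\to F\otimes L^{-1}[1],\tag{7}$$

the last term lies in $\mathcal P[\phi+\theta,\phi+1]$. So $F\otimes\mathcal O_Y\in\mathcal P[\phi,\phi+1]$. The sheaf $\mathcal O_D$ is filtered by structure sheaves of fibres, so Polishchuk's criterion gives the first claim. Full faithfulness follows from the standard triangle

$$G[1]\to i^*i_*G\to G.\tag{8}$$

Let $G_0$ be the HN factor of $i^*F$ of phase $\phi$, or zero if there is none. It is the last factor, so there is a map $F\to i_*G_0$. This map is surjective in $\mathcal P(\phi)$. Indeed, take $i_*G_0\to B$ in $\mathcal P(\phi)$ that vanishes on $F$. The induced map $i_*i^*F\to B$ factors through the last term of (7), so it is zero. Hence $i_*G_0\to B$ is zero.

Suppose that $F\ne0$ has fibre charge, and choose $Y$ to meet its support. Then $i^*F$ is nonzero, its phases lie in $[\phi,\phi+1]$, and its central charge vanishes by (7). This forces $G_0\neq0$. The kernel of $F\to i_*G_0$ again has fibre charge, so the last claim follows by induction on the length.

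If $i_*G$ is stable, then clearly so is $G$. Conversely, let $G$ be stable and let $F\subset i_*G$ be a stable subobject. The adjoint map $i^*F\to G$ factors through a nonzero map $G_0\to G$, which is surjective. So $F\to i_*G_0\to i_*G$ is surjective, and $F=i_*G$. ∎

Every vertical complex is pushed forward from some $D$. Hence $\sigma$ restricts to a stability condition on $\mathcal V$. By (4), the shift $(1)$ on a fibre raises phases by $2\theta$.

We next identify the restricted condition, by showing that points are stable. For smooth hypersurfaces this is known [6,8], but we need singular fibres as well. Put $V=H^0(Y,H)$ and $m=\dim V$, so that $m=3$ or $4$.

**Lemma 5.** *For $G\in\mathcal P_Y(\phi)$, the cone of $V\otimes G\to G(H)$ lies in $\mathcal P_Y(>\phi)$.*

*Proof.* Put $M=\Psi_Y(G)$, so that $\Psi_Y(G(H))=M_{\ge1}(1)$. Let $K$ be the Koszul complex with terms $\Lambda^jV\otimes M(-j)[j]$. These have phases $\phi+j(1-2\theta)$, so $K\in\mathcal P_Y(\ge\phi)$.

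Since $V$ has no base points, $K$ is acyclic in internal degrees $\ge m$. In degrees below $m$, the rings $R_Y$ and $\mathrm{Sym}\,V$ agree. So the graded modules concentrated in degrees $0,\dots,m-1$ are the same for both rings, and their derived category embeds fully faithfully in that of $\mathrm{Sym}\,V$.

Over $\mathrm{Sym}\,V$, the complex $K=M\otimes^{\mathbf L}\mathbb C$ is a direct sum of twists and shifts of $\mathbb C$. The same therefore holds over $R_Y$. In particular, the part $K_{\ge1}$ of positive internal degree is a summand of $K$. Hence $K_{\ge1}(1)\in\mathcal P_Y(\ge\phi+2\theta)$.

The cone in the statement is the subcomplex of $K_{\ge1}(1)$ formed by the terms $j=0,1$. It is thus an iterated extension of $K_{\ge1}(1)$ and the objects $\Lambda^jV\otimes M(1-j)[j-1]$ with $j\ge2$. All of these have phases greater than $\phi$. ∎

**Proposition 6.** *The sheaves $\mathcal O_p$, $p\in X$, are stable of one phase.*

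*Proof.* Work on the fibre $Y$ through $p$. Let $A$ be a stable subobject of the first HN factor of $\mathcal O_p$, of phase $\phi$. The cone $B$ of $e:A\to\mathcal O_p$ lies in $\mathcal P_Y(\le\phi)$.

The composite $A(H)\to\mathcal O_p(H)\cong\mathcal O_p\to B$ vanishes on $V\otimes A$. By Lemma 5 it is zero. So $A(H)\to\mathcal O_p$ lifts to a map $g:A(H)\to A$.

For $f\in V$ we have $e\,g\,f=f(p)\,e$, and hence $gf=f(p)$ because $A$ is simple. If $f(p)\ne0$, then $A$ is a summand of the indecomposable object $A(H)$, and $f:A\to A(H)$ is an isomorphism. So $A$ is supported on the fibre through $p$ of the finite map defined by $V$.

A simple complex with finite support and no negative self-extensions is a shift of a skyscraper sheaf. Thus $\mathcal O_p$ is stable on $Y$, and on $X$ by Proposition 4.

Let $\phi_p$ be its phase, and put $N=\Psi_Y(\mathcal O_p)$. The triangle $N(-1)\to N\to k_Y$, with $k_Y$ the residue field of $R_Y$, gives $\iota k_Y\in\mathcal P[\phi_p,\phi_p+1-2\theta]$. On the other hand, $\iota k_Y=\mathbb C[x]/x^2$ is an extension of $k$ by $k(-1)$. By Lemma 2 it lies in $\mathcal P[\phi_k-\theta,\phi_k]$, where $\phi_k$ is the phase of $k$.

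Hence all $\phi_p$ lie in an interval of length less than one. The points have equal central charges, so their phases agree. ∎

We normalize this phase to be $1$. The next argument adapts [18, §10] to vertical complexes.

**Proposition 7.** *Consider a stability condition on $\mathcal V$ with central charge $Z_{\beta+i\alpha}$, $\alpha>0$, for which all points are stable of phase $1$. Its heart is $\mathcal A_\beta$.*

*Proof.* Let $F$ be stable of phase in $(0,1]$ and not a point. Stability and Serre duality on $X$ give $\mathrm{Ext}^j(F,\mathcal O_p)=0$ unless $0\le j\le2$. If the phase is $1$, the group with $j=0$ vanishes too. So $F$ is represented by a complex of vector bundles in degrees $-2,-1,0$, and $\mathcal H^0(F)=0$ in phase $1$.

The sheaf $\mathcal H^{-2}(F)$ is both torsion and torsion-free, hence zero. Then $\mathcal H^{-1}(F)$ is a subsheaf of a sheaf of projective dimension at most one, so it is pure of dimension two. The heart is therefore the tilt of the vertical sheaves at a torsion pair $(\mathcal T,\mathcal F)$ in which $\mathcal F$ consists of pure two-dimensional sheaves. Sheaves of smaller dimension lie in $\mathcal T$.

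The function $c-hr\beta$ is $\ge0$ on $\mathcal T$ and $\le0$ on $\mathcal F$. A slope-stable sheaf with $r>0$ must then lie in $\mathcal T$ or in $\mathcal F$, since otherwise its $\mathcal T$-part would destabilize it. If $\mu\ne\beta$, the sign decides which. If $\mu=\beta$, it lies in $\mathcal F$, because objects of phase $1$ have zero-dimensional $\mathcal H^0$. So $(\mathcal T,\mathcal F)=(\mathcal T_\beta,\mathcal F_\beta)$. ∎

Thus $\sigma$ restricts to $(Z_{t_G},\mathcal A_{1/2})$ on $\mathcal V$, and hence on each fibre. Together with Proposition 4, this proves (a).

## 5. Transport to large radius

Write $\mathcal A=\mathcal A_{1/2}$, $b=c-hr/2$ and $a=\mathrm{Re}\,Z_{t_G}$. On the ray,

$$Z_{1/2+i\alpha}=a+\tau r+i\alpha b,\qquad \tau=\tfrac h2(\alpha^2-\alpha_G^2)\ge0.$$

For $b>0$ the phase is a decreasing function of $\rho=(a+\tau r)/b$.

The singular fibres can be far from nodal. For the Fermat polynomial they are cones over curves of genus two or three. We therefore derive the Bogomolov inequality that we need from the Gepner point itself. The link between such inequalities and stability of points is familiar on smooth surfaces [19].

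**Lemma 8.** *There are $\epsilon,K>0$ such that every slope-semistable vertical sheaf with $r>0$ satisfies*

$$a/r\ \ge\ \epsilon-K(b/r)^2.\tag{9}$$

*Proof.* We may assume that the sheaf $G$ is slope-stable. It is then simple, so it is a sheaf on one fibre $Y$.

Deform $\sigma$ on $\mathcal V$ to central charge $Z_{\beta+i\alpha'}$, with $\alpha'$ fixed slightly below $\alpha_G$ and $|\beta-\frac12|<\delta$. For a small deformation all points remain stable, by the support property [18, §9]. If $|\mu(G)-\frac12|<\delta$, take $\beta=\mu(G)$. By Proposition 7, $G[1]$ has phase $1$, which says $s/r<\frac h2(\mu^2+\alpha'^2)$. Therefore

$$a/r>\tfrac h2\big(\alpha_G^2-\alpha'^2-(\mu-\tfrac12)^2\big).$$

Since $b/r=h(\mu-\frac12)$, this is an inequality of the form (9).

For the remaining slopes it suffices to prove $\chi(G)\le Cr(1+\mu^2)$ with a universal constant $C$, and then to enlarge $K$. Take a finite linear projection $f:Y\to\mathbb P^2$. The sheaf $f_*\mathcal O_Y$ is a sum of line bundles $\mathcal O(-j)$ with $0\le j\le3$, and $f_*G$ has slope $\bar\mu=\mu-\frac32$.

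The $\mathcal O_Y$-module generated by the first HN factor of $f_*G$ has slope at least $\mu_{\max}-3$. Stability of $G$ gives $\mu_{\max}\le\bar\mu+3$. If $G''$ is the last HN factor, the adjoint map $f_*G\to\mathcal Hom(f_*\mathcal O_Y,G'')$ is $\mathcal O_Y$-linear and likewise gives $\mu_{\min}\ge\bar\mu-3$. Bogomolov's inequality for the HN factors on $\mathbb P^2$ now bounds $\chi(G)$ as required. ∎

**Proposition 9.** *For $\alpha\ge\alpha_G$, the pair $\sigma_\alpha=(Z_{1/2+i\alpha},\mathcal A)$ is a stability condition on $\mathcal V$. It has the support property with respect to the fixed quadratic form $Q=ra+Kb^2-\epsilon r^2$.*

*Proof.* A nonzero object of $\mathcal A$ with $b=0$ has $r\le0$ and $a<0$. So $Z_{1/2+i\alpha}$ is a stability function. The image of $Z_{t_G}$ is discrete, so $\mathcal A$ is noetherian. Since $b$ is an integer, HN filtrations exist for all $\alpha$ [20].

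On the kernel of the central charge we have $Q=-(\tau+\epsilon)r^2$, which is negative definite. We must show that $Q(F)\ge0$ for semistable $F\in\mathcal A$. This is clear if $r=0$. If $b=0$, it follows from (9) applied to $\mathcal H^{-1}(F)$.

Let $b>0$ and $r>0$. The HN factor $G$ of $\mathcal H^0(F)$ of least slope is a quotient of $F$ in $\mathcal A$. The ratio $n=b(G)/r(G)$ satisfies $0<n\le b/r$. By semistability and (9),

$$\rho(F)\ \ge\ \rho(G)\ \ge\ \frac{\epsilon+\tau}{n}-Kn\ \ge\ (\epsilon+\tau)\frac rb-K\frac br .$$

This gives $Q(F)\ge0$.

If $r<0$, let $G$ be the HN factor of $\mathcal H^{-1}(F)$ of greatest slope. Then $G[1]\subset F$, and $n=-b(G)/r(G)$ satisfies $0<n\le b/|r|$. The same computation gives $-\rho(F)\ge(\epsilon+\tau)|r|/b-Kb/|r|$, and again $Q(F)\geq 0$. ∎

The end of the ray is identified as in [18, §14].

**Proposition 10.** *Fix a fibre charge with $r,b>0$. For large $\alpha$, the $\sigma_\alpha$-semistable objects of this charge in $\mathcal A$ are the Gieseker semistable sheaves.*

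*Proof.* Let $G$ be a pure two-dimensional sheaf in $\mathcal T_{1/2}$ or $\mathcal F_{1/2}$ with $|b(G)|\le b$. Summing (9) over its HN factors gives $a(G)\ge-Kb^2$. This makes the choice of $\tau$ below uniform.

Let $F$ be semistable and $\tau$ large, so that $F$ has phase less than $\frac12$. A nonzero $\mathcal H^{-1}(F)[1]$ would be a subobject with $a+\tau r\le Kb^2-\tau<0$. So $F$ is a sheaf, and it has no zero-dimensional subsheaf.

If $F$ were not pure and slope-semistable, it would have a pure quotient $G$ in $\mathcal T_{1/2}$ with $r(G)/b(G)\ge r/b+1/b^2$. Then $\rho(G)>\rho(F)$, a contradiction. For subsheaves of the same slope, comparing $\rho$ is the same as comparing $\chi/r$. So $F$ is Gieseker semistable.

Conversely, let $F$ be Gieseker semistable. A subobject $A\subset F$ in $\mathcal A$ is an extension of a subsheaf of $F$ by a sheaf in $\mathcal F_{1/2}$. It is therefore pure, with $r(A)/b(A)\ge r/b$. If the inequality is strict, then $\rho(A)>\rho(F)$ for large $\tau$. In the case of equality, $A$ is a subsheaf of the same slope, and Gieseker semistability gives $\rho(A)\ge\rho(F)$. ∎

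We now compare indices. The objects of $\mathcal A$ form an open substack of the stack of complexes on $X$. By (a), the semistable locus of a fibre charge at $\alpha_G$ is the entire Gepner moduli stack of that charge, which is of finite type.

For $b=0$ the locus does not depend on $\alpha$. For $b>0$, Proposition 9 shows that a bounded interval contains finitely many walls, each involving finitely many decompositions of the charge. On a wall, the semistable locus is the disjoint union of the HN strata for either adjacent chamber. The factors in a nontrivial stratum have smaller $b$. By induction on $b$ and on the number of walls, all these loci are bounded and constructible, and they satisfy the usual Hall algebra identities.

The Joyce–Song integration map [21] extends to complexes on a projective Calabi–Yau threefold [22]. It turns these identities into the wall-crossing formula. Every correction term in that formula contains an Euler pairing $\chi(\gamma',\gamma'')$ of two fibre charges. These pairings vanish by Riemann–Roch, since both classes have rank zero, $c_1\propto L$ and $L\cdot\mathrm{ch}_2=0$. So the invariant is constant along the ray.

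Finally, a pure sheaf with $c_1=rL$ is vertical. Proposition 10 thus identifies the invariant at large $\alpha$ with the Joyce–Song invariant for the polarization $H+L$. This proves (b).

## 6. Moduli of fibre branes

Let $G$ be stable on a smooth fibre $Y$, so that $\dim\mathrm{Ext}^1_Y(G,G)=v^2+2$. The triangle (8) gives

$$\dim\mathrm{Ext}^1_X(i_*G,i_*G)\le v^2+3.\tag{10}$$

For sheaves at large radius, the following alternative goes back to [9].

Suppose that $v$ stays algebraic. The relative moduli space of simple complexes with Mukai vector $v$ is then smooth over the base [23, Thm. 1.4], of total dimension $v^2+3$. By (a) and openness of stability, push-forward maps a neighbourhood of $G$ injectively to the moduli space of stable branes on $X$. By (10) the latter is smooth of dimension $v^2+3$ at $i_*G$. The injection is therefore a local isomorphism.

In general, take a family of stable branes through $i_*G$ over a smooth curve $T$. By (a), each member lies on one fibre, which defines a map $T\to\mathbb P^1$. Near the given point, the family is supported on the smooth family of surfaces $X\times_{\mathbb P^1}T$. Its class in K-theory with supports comes from that family, so the Mukai vectors of its members are the parallel transports of $v$.

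If $v$ does not stay algebraic, the map $T\to\mathbb P^1$ must then be constant. All nearby branes come from the moduli space on $Y$, which has dimension $v^2+2$. This proves (c).

Now let $W$ be the Fermat polynomial. Up to twist and shift, the boundary state with labels $L_i$ is the quotient of $R$ by the $(L_i+1)$-th powers of the variables [24]. In every entry of the tables of [1], $L_i+1$ is a proper divisor of the corresponding exponent of $W$. The state is therefore $\pi^*k$ for a substitution as in Lemma 1. By Lemmas 1 and 2 it is a direct sum of stable branes of one phase.

All entries have $L_1$ odd and $L_2=0$. By (4), they are pushed forward from the Fermat K3 surface at $x_2=0$. The nearby fibres differ from it by a rescaling of $y$, so every Mukai vector stays algebraic. This proves (d).

It remains to list the dimensions. On the K3 surface the state is a tensor product of four factorizations $u_j^{l_j}\cdot u_j^{h_j-l_j}$. Here $(h_j)=(6,6,6,2)$ or $(4,4,4,4)$. The first $l_j$ is $(L_1+1)/2$, the next ones are $L_3+1,L_4+1,\dots$, and $l_j=1$ for the quadratic variable.

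Its open string algebra is $\bigotimes_j\mathbb C[u_j]/(u_j^{l_j})\otimes\langle1,\psi_j\rangle$. The boson $u_j$ has R-charge $2/h_j$, and the fermion $\psi_j$ has R-charge $1-2l_j/h_j$. The $\ell$ fermions of charge zero generate a Clifford algebra, whose even part is the algebra of the $\nu$ open string vacua. A primitive idempotent in it cuts out a stable summand $S$.

Consequently $\mathrm{Ext}^1_Y(S,S)$ has a basis of monomials of charge one in the bosons and the remaining fermions. If $\ell$ is even, only monomials with an odd number of fermions count. The number of these monomials is $v^2+2$, and the results are in Tables 1 and 2.

| $L_i$ | $\nu$ | $\mu^B_L$ | stable summands | $v^2$ | dimension |
|---|---|---|---|---|---|
| [1,0,0,0] | 1 | 1 | $S$ | −2 | 1 |
| [3,0,0,0] | 1 | 5 | $S$ | 2 | 5 |
| [3,0,1,0] | 1 | 9 | $S$ | 6 | 9 |
| [3,0,1,1] | 1 | 21 | $S$ | 18 | 21 |
| [5,0,0,0] | 2 | 6 | $S\oplus S'$ | 0 | 3 |
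| [5,0,1,0] | 2 | 14 | $S\oplus S'$ | 2 | 5 |
| [5,0,1,1] | 2 | 30 | $S\oplus S'$ | 6 | 9 |
| [5,0,2,0] | 4 | 20 | $S^2$ | 2 | 5 |
| [5,0,2,1] | 4 | 44 | $S^2$ | 8 | 11 |
| [5,0,2,2] | 8 | 64 | $S^2\oplus S'^2$ | −2 | 1 |

**Table 1:** *Fibre states on $\mathbb P(1,1,2,2,6)[12]$. The numbers $\nu$ of vacua and $\mu^B_L$ of marginal operators are those of [1]. The last column is the dimension of the smooth moduli space of each stable summand.*

| $L_i$ | $\nu$ | $\mu^B_L$ | stable summands | $v^2$ | dimension |
|---|---|---|---|---|---|
| [1,0,0,0,0] | 1 | 1 | $S$ | −2 | 1 |
| [3,0,0,0,0] | 1 | 7 | $S$ | 4 | 7 |
| [3,0,1,0,0] | 2 | 14 | $S\oplus S'$ | 2 | 5 |
| [3,0,1,1,0] | 4 | 28 | $S^2$ | 4 | 7 |
| [3,0,1,1,1] | 8 | 56 | $S^2\oplus S'^2$ | −2 | 1 |

**Table 2:** *The same data for $\mathbb P(1,1,2,2,2)[8]$.*

## 7. Discussion

**i)** For $\nu=1$, the last column of the tables equals $\mu^B_L$. So every marginal operator counted in [1] is exactly marginal. For $\nu=4$ and $8$ there are two and four stable summands, rather than $\nu$. For the first model this agrees with the gauge groups $U(2)$ and $U(2)\times U(2)$ found in [4].

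**ii)** The rule of one extra modulus for each component holds on the smooth fibres of the Fermat model, but it is not universal. If the K3 family is not isotrivial, the Picard number jumps on a dense set of fibres [25]. On such a fibre, take a line bundle whose class does not stay algebraic. At least one of its stable factors has the same property. By (c), these give infinitely many stable branes that gain no modulus.

**iii)** The semistable objects with the charge of one D0-brane are exactly the points of $X$. The moduli space of this probe at the Gepner point is thus the resolved threefold. Its index is $-\chi(X)$, which is $252$ and $168$ in the two models. More generally, any fibre charge with $r>0$ can be brought into the range $c>hr/2$ by twisting with $H$, which does not change the Gieseker invariant. So by (b), the large radius counts of [9,10] are also counts of matrix factorizations at the Gepner point.

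**iv)** The protection suggested in [1] has two sources. Lemma 3 prevents a semistable brane with fibre charge from spreading over the base. The vanishing of the Euler pairing then keeps the index fixed along the ray, although individual branes may cross walls.

We have constructed the ray only on the vertical category, and do not claim that it extends to all of $D^b(X)$. Parts (a) and (b) include the singular fibres, but we have not determined the local structure of the moduli spaces there.

## References

[1] P. Kaste, W. Lerche, C.A. Lütken and J. Walcher, *D-branes on K3-fibrations*, hep-th/9912147.

[2] A. Recknagel and V. Schomerus, *D-branes in Gepner models*, hep-th/9712186.

[3] I. Brunner, M.R. Douglas, A. Lawrence and C. Römelsberger, *D-branes on the quintic*, hep-th/9906200; D.-E. Diaconescu and C. Römelsberger, *D-branes and bundles on elliptic fibrations*, hep-th/9910172.

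[4] J. Fuchs, P. Kaste, W. Lerche, C.A. Lütken, C. Schweigert and J. Walcher, *Boundary fixed points, enhanced gauge symmetry and singular bundles on K3*, hep-th/0007145.

[5] T. Bridgeland, *Stability conditions on triangulated categories*, Ann. Math. 166 (2007) 317.

[6] Y. Toda, *Gepner type stability conditions on graded matrix factorizations*, arXiv:1302.6293.

[7] OpenAI, *A Gepner stability condition on every smooth quintic threefold*, preprint (2026), github.com/openai/math.

[8] A. Aravena, P. Liu and J. Tevelev, *Gepner stability conditions on hypersurface categories*, arXiv:2611.05350.

[9] R.P. Thomas, *A holomorphic Casson invariant for Calabi–Yau 3-folds, and bundles on K3 fibrations*, math/9806111.

[10] A. Gholampour and A. Sheshmani, *Donaldson–Thomas invariants of 2-dimensional sheaves inside threefolds and modular forms*, Adv. Math. 326 (2018) 79; V. Bouchard, T. Creutzig, D.-E. Diaconescu, C. Doran, C. Quigley and A. Sheshmani, *Vertical D4-D2-D0 bound states on K3 fibrations and modularity*, arXiv:1601.04030.

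[11] Y. Toda, *Stability conditions and Calabi–Yau fibrations*, math/0608495; A. Gholampour, A. Sheshmani and Y. Toda, *Stable pairs on nodal K3 fibrations*, arXiv:1308.4722.

[12] D. Orlov, *Derived categories of coherent sheaves and triangulated categories of singularities*, math/0503632.

[13] D. Halpern-Leistner and A.-A. Robotis, *The space of augmented stability conditions*, arXiv:2501.00710.

[14] A. Polishchuk, *Constant families of t-structures on derived categories of coherent sheaves*, Moscow Math. J. 7 (2007) 109.

[15] C. Li, *A remark on stability conditions on smooth projective varieties*, arXiv:2601.22994; C. Li, Zh. Liu, Zi. Liu, E. Macrì, A. Perry, P. Stellari and X. Zhao, *Stability conditions and moduli spaces on projective families*, arXiv:2607.28411, Sect. 3 and App. A.

[16] P. Candelas, X. de la Ossa, A. Font, S. Katz and D.R. Morrison, *Mirror symmetry for two parameter models I*, hep-th/9308083.

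[17] M. Van den Bergh, *Three-dimensional flops and noncommutative rings*, Duke Math. J. 122 (2004) 423.

[18] T. Bridgeland, *Stability conditions on K3 surfaces*, math/0307164.

[19] L. Fu, C. Li and X. Zhao, *Stability manifolds of varieties with finite Albanese morphisms*, Trans. Amer. Math. Soc. 375 (2022) 5669.

[20] D. Abramovich and A. Polishchuk, *Sheaves of t-structures and valuative criteria for stable complexes*, J. Reine Angew. Math. 590 (2006) 89, Prop. 5.0.1; A. Bayer and E. Macrì, *The space of stability conditions on the local projective plane*, Duke Math. J. 160 (2011) 263, Prop. B.2.

[21] D. Joyce and Y. Song, *A theory of generalized Donaldson–Thomas invariants*, arXiv:0810.5645.

[22] Y. Toda, *Hall algebras in the derived category and higher rank DT invariants*, arXiv:1601.07519; D. Piyaratne and Y. Toda, *Moduli of Bridgeland semistable objects on 3-folds and Donaldson–Thomas invariants*, arXiv:1504.01177.

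[23] A. Perry, *The integral Hodge conjecture for two-dimensional Calabi–Yau categories*, Compos. Math. 158 (2022) 287.

[24] S.K. Ashok, E. Dell'Aquila and D.-E. Diaconescu, *Fractional branes in Landau–Ginzburg orbifolds*, hep-th/0401135.

[25] K. Oguiso, *Local families of K3 surfaces and applications*, J. Algebraic Geom. 12 (2003) 405.
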